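# A characterization of the Nottingham group among thin pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge7$. We prove that an infinite thin pro-$p$ group with no diamond in degrees $2,\dots,5$ is either virtually abelian or isomorphic to the Nottingham group. So the Nottingham group is determined by its graded Lie algebra, and no other insoluble Nottingham algebra comes from a group. The main tool is a complete Lie ring built from the deep sections of a pro-$p$ group by means of an idempotent ultrafilter.

## 1. Introduction

Throughout, $p\ge 7$. For a pro-$p$ group $G$, write $\gamma_i$ for the terms of its lower central series and put $L(G)=\bigoplus\gamma_i/\gamma_{i+1}$.

An infinite pro-$p$ group $G$ is *thin* if $|G:\gamma_2|=p^2$, the lower central factors are elementary abelian of order at most $p^2$, and every nontrivial closed normal subgroup lies between two consecutive $\gamma_i$. Equivalently, $L=L(G)$ is a *thin Lie algebra* over $\mathbb F_p$: $\dim L_1=2$, and $[u,L_1]=L_{i+1}$ for all $0\ne u\in L_i$. The two-dimensional components are called *diamonds*.

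**Known results.** The second diamond of a thin Lie algebra, if there is one, has degree $3$, $5$, $q$ or $2q-1$, where $q$ is a power of $p$ [CMNS, AJ]. Degrees $3$ and $5$ occur for linear groups of types $A_1$ and $A_2$ [Ma]. Degree $p$ occurs for the Nottingham group $\mathcal N$, the group of series $u+a_2u^2+\cdots$ over $\mathbb F_p$ under substitution.

Thin algebras with second diamond in degree $q$ are called *Nottingham algebras*. There are uncountably many, even for $q=p$. They were constructed and studied in [Ca, Av, CM, Yo, AM1, AM2, AM3], and their classification was completed by Avitabile, Caranti and Mattarei [ACM]. Caranti [Ca] showed that $L(\mathcal N)$ is determined, among thin algebras, by a finite-dimensional quotient. Ershov [Er] showed that $\mathcal N$ is finitely presented.

Thin Lie algebras were introduced in order to understand thin groups. The results above do not say which Nottingham algebras come from groups, or from which groups. We answer both questions for insoluble groups. To my knowledge the following results are new.

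**Theorem A.** *Let $G$ be an infinite thin pro-$p$ group with $|G:\gamma_6|=p^6$. Then either $G$ is virtually abelian or $G\cong\mathcal N$.*

A virtually abelian pro-$p$ group has a soluble Lie algebra, so we obtain the following.

**Corollary B.**

1. *If $G$ is a pro-$p$ group and $L(G)\cong L(\mathcal N)$ as graded Lie rings, then $G\cong\mathcal N$.*
2. *The only insoluble thin Lie algebra with second diamond in degree greater than $5$ that comes from a pro-$p$ group is $L(\mathcal N)$. In particular, none of the algebras of [AM1] does.*

The analogue of (1) fails for linear thin groups: the Sylow pro-$p$ subgroups of $\mathrm{SL}_2(\mathbb Z_p)$ and $\mathrm{SL}_2(\mathbb F_p[[t]])$ have the same Lie algebra.

We also prove a version for arbitrary filtrations. Let $W=\bigoplus_{n\in\mathbb Z}\mathbb F_pe_n$ with $[e_m,e_n]=(n-m)e_{m+n}$, and let $W^+$ be its positive part.

**Theorem C.** *If a pro-$p$ group has a filtration whose graded Lie algebra is a graded subalgebra of finite codimension in $W^+$, then it is isomorphic to an open subgroup of $\mathcal N$.*

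We do not enumerate the virtually abelian groups in Theorem A, and we do not treat second diamonds in degree $3$ or $5$.

## 2. The limit Lie ring

A *filtration* of a pro-$p$ group is a chain $G=G_1\ge G_2\ge\cdots$ of open normal subgroups with trivial intersection, elementary abelian factors, and $[G_i,G_j]\le G_{i+j}$. We write $[g,h]=ghg^{-1}h^{-1}$.

Filtrations of abelian groups are decreasing, exhaustive and indexed by $\mathbb Z$. An additive map has *weight $\ge r$* if it sends each $M_i$ into $M_{i+r}$. It then induces a map on $\operatorname{gr}M$, its *degree $r$ part*. The first nonzero such part is its *leading term*. We use the same words for biadditive maps.

**Theorem 2.1.** *Let $\mathcal L$ be a $\mathbb Z$-graded Lie algebra over $\mathbb F_p$ with finite-dimensional components and zero centre. Let $T$ be a linear bijection of $\mathcal L$ of degree $N>0$ with $T[a,b]=[Ta,b]$. Let $G$ be a filtered pro-$p$ group such that $\operatorname{gr}G$ is a graded algebra of derivations of $\mathcal L$ commuting with $T$, and $\operatorname{gr}_iG=\operatorname{ad}\mathcal L_i$ for large $i$.*

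*Then $G$ acts faithfully by automorphisms on a complete filtered Lie ring $M$ with $\operatorname{gr}M=\mathcal L$. For $g\in G_i$, the map $g-1$ has weight $\ge i$, and its degree $i$ part is $gG_{i+1}$.*

*Proof.* Choose an idempotent ultrafilter on the positive integers [HS]. Say that $P(n_1,\dots,n_s)$ holds for *almost all* tuples if it holds for almost all $n_1$, for almost all $n_2$, and so on, with the quantifiers in this order. Idempotence says that $P(m+n)$ holds for almost all $(m,n)$ exactly when $P(n)$ holds for almost all $n$. So two *adjacent* indices that occur only through their sum may be merged.

For large $i$, choose set-theoretic sections $s_i:\mathcal L_i\to G_i$ with $s_i(0)=1$. Let $M_j=\prod_{i\ge j}\mathcal L_i$ and $M=\bigcup M_j$, for the moment as sets. For $a\in M$ and large $n$ put
$$a^{(n)}=\prod_i s_{i+nN}(T^na_i),$$
with the factors in increasing order. For fixed $j$ and large $n$, this is a bijection $M_j\to G_{j+nN}$.

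Consider a family $g_{n_1,\dots,n_s}\in G_{j+nN}$, where $n=\sum n_i$ and $j$ is fixed. Since the $\mathcal L_i$ are finite, there is a unique $a\in M_j$ such that, for each $r$,
$$g_{n_1,\dots,n_s}\equiv a^{(n)}\pmod{G_{r+nN}}\quad\text{for almost all tuples.}$$
We call $a$ the limit of the family.

Define $a+b=\lim a^{(n)}b^{(n)}$ and $g\cdot a=\lim ga^{(n)}g^{-1}$. By idempotence, limits in any number of indices turn products into sums and respect conjugation. The commutator $[a^{(n)},b^{(n)}]$ lies in $G_{2nN+O(1)}$, so has limit zero. Thus $M$ is a complete filtered abelian group with $\operatorname{gr}M=\mathcal L$. The action of $G$ has the stated leading terms, so is faithful.

Now define
$$B(a,b)=\lim_{l,n}\,[a^{(l)},b^{(n)}],\qquad B'(a,b)=\lim_{k,l,n}\,[a^{(l)},b^{(k+n)}].$$
Replacing an entry of a commutator by a family with the same limit does not change the limit of the commutator. The error terms in the usual commutator expansions have limit zero. Hence $B$ and $B'$ are biadditive and $G$-equivariant, and both have the bracket of $\mathcal L$ as leading term.

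Put $g=a^{(l)}$, $h=b^{(m)}$ and $f=c^{(k+n)}$. By the Hall–Witt identity, $[g,[h,f]]$ and $[[g,h],f]\,[h,[g,f]]$ have the same limit over $(k,l,m,n)$. We evaluate the three terms.

- In $[g,[h,f]]$, replace $[h,f]$ by $B'(b,c)^{(k+m+n)}$ and merge $m,n$.
- In $[[g,h],f]$, replace $[g,h]$ by $B(a,b)^{(l+m)}$ and merge $l,m$.
- In $[h,[g,f]]$, replace $[g,f]$ by $B'(a,c)^{(k+l+n)}$ and merge $k,l$.

The result is
$$B'(a,B'(b,c))=B'(B(a,b),c)+B'(b,B'(a,c)).$$
So $a\mapsto B'(a,\cdot)$ carries $B$ to the commutator bracket of $\operatorname{End}M$. This map is injective because $\mathcal L$ has zero centre. Therefore $B$ is a Lie bracket. ∎

The ring $M$ is a $\mathbb Z_p$-algebra, and need not be killed by $p$.

**Lemma 2.2.** *Let $\mathcal O$ be the unramified extension of $\mathbb Z_p$ with finite residue field $F$. Let $M$ be a complete filtered Lie $\mathcal O$-algebra whose graded components are finite-dimensional $F$-spaces. Suppose $h\in M_0$ acts diagonalizably on $\operatorname{gr}M$. Then the eigenspace decomposition lifts to a filtered decomposition $M=\bigoplus_{\lambda\in F}M^\lambda$ with $[M^\lambda,M^\mu]\subseteq M^{\lambda+\mu}$.*

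*Proof.* Let $\tilde\lambda\in\mathcal O$ lift $\lambda$, and put $M^\lambda=\{a:(\operatorname{ad}h-\tilde\lambda)^na\to0\}$. The decomposition follows from the Fitting decompositions of the finite modules $M_i/M_j$. The inclusion follows from Leibniz's formula. ∎

## 3. Rigidity of the Witt algebra

Let $\widehat W=\operatorname{Der}\mathbb F_p((u))$, filtered so that $e_n=u^{n+1}\,d/du$ has degree $n$. A substitution $u\mapsto u+cu^{n+1}+\cdots$ with $c\ne0$ has *depth* $n$.

**Proposition 3.1.** *Every complete filtered Lie ring $M$ with $\operatorname{gr}M=W$ is isomorphic to $\widehat W$ as a filtered Lie ring. The automorphisms $\varphi$ of $\widehat W$ with $\varphi-1$ of positive weight form the group $\mathcal N$.*

*Proof.* **Step 1: $pM=0$.** Suppose not. The leading term of multiplication by $p$ is a nonzero endomorphism of the $W$-module $W$, of some degree $s>0$. It is bijective because $W$ is graded-simple. So $M$ is a finite-dimensional simple Lie algebra over $\mathbb Q_p$, and its Killing form is nonzero. Filter $\mathbb Q_p$ by giving $p$ degree $s$. The leading term of the Killing form then yields a nonzero invariant bilinear form on $W$.

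Such a form satisfies $(b-a)(e_{a+b},e_c)=(c-b)(e_a,e_{b+c})$. Taking $b=0$ and $b=a$ shows that $(e_a,e_n)=0$ unless $a\equiv n\equiv0\pmod p$. Taking $b=1$ disposes of that case too, a contradiction.

**Step 2: every homogeneous 2-cocycle $c:W\times W\to W$ is a coboundary.** (For characteristic zero, compare [Fi].) Since $e_0$ acts trivially on cohomology, we may assume that $p$ divides the degree of $c$. The shift $e_n\mapsto e_{n+p}$ is a module automorphism, so we may assume that the degree is zero. Consider the Lie algebra over $\mathbb F_p[\varepsilon]/(\varepsilon^2)$ with
$$[e_m,e_n]=(n-m+\varepsilon c(m,n))\,e_{m+n}.$$
We must make $c$ vanish by rescaling the $e_n$.

Write $[e_0,e_n]=\lambda(n)e_n$. Then $\lambda(m+n)=\lambda(m)+\lambda(n)$ whenever $m\not\equiv n\pmod p$. Computing $\lambda(m+n+k)$ in two ways, with $k\not\equiv0,n,2n$, gives the same for $m\equiv n$. So $\lambda$ is additive. Rescale $e_0$ and $e_{-1}$ so that $\lambda(n)=n$ and $[e_{-1},e_1]=2e_0$.

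Write $[e_1,e_n]=A_ne_{n+1}$ and $[e_{-1},e_{n+1}]=B_ne_n$. The Jacobi identity gives $A_nB_n-A_{n-1}B_{n-1}=2n$, so $A_nB_n=(n-1)(n+2)$. At least one of $n-1$ and $n+2$ is a unit. We can therefore rescale $e_{\pm2},e_{\pm3},\dots$ in turn so that $A_n=n-1$ and $B_n=n+2$ for all $n$. Now $c(m,\cdot)=0$ for $|m|\le1$.

Put $a_n=c(2,n)$ and $b_n=c(-2,n)$. The Jacobi identity for $e_{-1},e_2,e_n$ gives $(n+3)a_n=(n+1)a_{n-1}$. Hence $a_n=0$ unless $n\equiv-2,-3$, and $a_{-3}=-a_{-2}$. By the symmetry $e_n\mapsto-e_{-n}$, we have $b_n=0$ unless $n\equiv2,3$.

The Jacobi identity for $e_2,e_{-2},e_n$ gives
$$(n+2)a_{n-2}+(n-4)b_n-(n-2)b_{n+2}-(n+4)a_n=na_{-2}.$$
So $a_n=a_{-2}$ for $n\equiv-2$, and $a_n=3a_{-2}$ for $n\equiv-3$. Thus $4a_{-2}=0$ and all $a_n$ vanish. By symmetry all $b_n$ vanish. The elements $a$ with $c(a,\cdot)=0$ form a subalgebra, and $e_{\pm1},e_{\pm2}$ generate $W$. Hence $c=0$.

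**Step 3.** By Step 1, we can identify $M$ with $\widehat W$ as a filtered vector space. The leading term of the difference of the two brackets is a cocycle of positive degree. By Step 2, a change of coordinates of that weight removes it. These successive changes converge to an isomorphism.

Every homogeneous derivation of $W$ is inner. For degrees prime to $p$ this follows from the action of $e_0$. For the other degrees it follows from the argument for the additivity of $\lambda$. An element $\varphi\in\mathcal N$ of depth $n$ acts on $\widehat W$, and the leading term of $\varphi-1$ is a nonzero multiple of $\operatorname{ad}e_n$. The second assertion follows by successive approximation. ∎

**Proof of Theorem C.** Apply Theorem 2.1 with $\mathcal L=W$ and $Te_n=e_{n+p}$. By Proposition 3.1, the group embeds in $\mathcal N$ as a closed subgroup. It contains elements of every large depth, so it is open. ∎

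## 4. Reduction to $p$ loop algebras

From now on $G$ satisfies the hypotheses of Theorem A and is not virtually abelian. Put $L=L(G)$.

The group $G$ is insoluble, since the last nontrivial term of a finite closed derived series would be open. Pro-$p$ groups of finite coclass are soluble [SZ], so $L$ has infinitely many two-dimensional components. By Blackburn [Bl], a $p$-group has maximal class if its quotient by $\gamma_{p+1}$ does. Hence the second diamond of $L$ has degree at most $p$, and so exactly $p$.

**Lemma 4.1.** *Let $m\ge1$.*

1. *There is no homogeneous $u\in L$ with $\operatorname{ad}u$ injective on $L_{\ge m}$.*
2. *No nonzero element of $L$ centralizes $L_{\ge m}$. Consequently, a derivation of $L$ that vanishes on $L_{\ge m}$ is zero.*

*Proof.* (1) Suppose $u\in L_d$ is such an element, and lift it to $g\in\gamma_d$. Then $C_G(g)\cap\gamma_m=1$, so $g$ has finite order. Its centralizer in each $G/\gamma_n$ has order at most $|G:\gamma_m|\,p^{2d}$. By Shalev [Sh], a finite $p$-group with an automorphism of order $p^k$ having $p^l$ fixed points has derived length bounded in terms of $p,k,l$. So $G$ is soluble, a contradiction.

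(2) The elements that centralize some $L_{\ge m}$ form a proper graded ideal $Z$. If $Z\neq0$, it has finite codimension. Choose a homogeneous $u\notin Z$ of maximal degree. Then $[u,L_1]\subseteq Z$, so $\operatorname{ad}u$ commutes with $\operatorname{ad}L$ on some $L_{\ge m}$. Its kernel there is a graded ideal containing no $L_{\ge m'}$, hence is zero. This contradicts (1). ∎

**Lemma 4.2.** *Let $u\in L_d$ with $d\le p$, and suppose $(\operatorname{ad}u)^p$ is not inner. Then for some $e$ with $0<e\le(p-1)d$ there are bijections $L_n\to L_{n+e}$, for all large $n$, that commute with $\operatorname{ad}L$.*

*Proof.* Let $e(n)$ be the largest $e\le p^2$ with $\gamma_n^p\le\gamma_{n+e}$. For $h\in\gamma_n$ and $g\in G$ we have $[h,g]^p\equiv[h^p,g]\pmod{\gamma_{2n}}$. So $e(n)$ is eventually nondecreasing, and hence eventually equal to a constant $e\ge1$.

Suppose $e>(p-1)d$, and lift $u$ to $g\in\gamma_d$. On the deep abelian sections $\gamma_n/\gamma_{n+pd+1}$, the operator $p(g-1)$ vanishes, so $g^p-1=(g-1)^p$. By Lemma 4.1(2), $g^p$ lies in $\gamma_{pd}$ and its image in $L_{pd}$ induces $(\operatorname{ad}u)^p$. This contradicts the hypothesis.

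So $e\le(p-1)d<p^2$. Taking $p$-th powers then gives a module map $L_{\ge m}\to L$ of degree $e$ that is nonzero in every degree. Its kernel and image are graded ideals. By thinness, the kernel is zero and the image has finite codimension. ∎

We recall the classification, using left-normed brackets. The algebra $L$ has standard generators $x,y$ with $(\operatorname{ad}y)^2=0=(\operatorname{ad}x)^p$. If $w$ spans $L_{m-1}$, then $L_m$ is a diamond of *type $\mu$* when
$$[wxx]=0,\qquad \mu[wyx]=(1-\mu)[wxy].$$
For type $\infty$ the last relation reads $[wyx]=-[wxy]$. Types $0$ and $1$ mean that $[wx]=0$ and $[wy]=0$ respectively. These diamonds are one-dimensional and are called *fake*. The element $y$ centralizes every component that neither is a diamond nor immediately precedes one. The degrees and types of the diamonds determine $L$ [AM2].

By the classification [ACM], which incorporates [Yo] and [AM3], one of the following holds.

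- **(a)** $L_{a(p-1)+1}$ is a diamond of finite type for every $a\ge1$. The types form an arithmetic progression starting at $-1$.
- **(b)** $L_{a(p-1)+1}$ has type $\infty$ for $2\le a\le p$. Any two diamonds of finite type are separated by at least $p-1$ diamonds of type $\infty$, so their degrees differ by more than $(p-1)^2$.
- **(c)** $L_{ap-1}$ has type $1$ for $2\le a\le p$. The degrees of any two two-dimensional components past $L_1$ differ by at least $p^2-1$.
- **(d)** $L$ has finite coclass.

In the notation of [ACM], case (b) covers the remaining regular algebras and the $\mathcal T_{p,2}(M)$. Case (c) covers the $\mathcal N(p,r)$ and the $\mathcal T_{p,1}(M)$, and (d) covers $\mathcal L_{0,p}$ and $\mathcal L_{1,p}$. For the $\mathcal T_{p,i}(M)$, the bounds hold because all constituents of an algebra $M$ of maximal class have length at least $p$ [CMN].

**Proposition 4.3.** *Case (a) holds.*

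*Proof.* We have already excluded (d).

Assume (b), and put $v=[yx^{p-2}]$. The generalized Jacobi identity gives
$$[bv]=\sum_{i=0}^{p-2}(i+1)[bx^iyx^{p-2-i}].\tag{1}$$
Suppose first that all late diamonds have type $\infty$. Let $w$ span the component preceding one of them, and put $w'=[wxyx^{p-3}]$. By (1), the map $b\mapsto[bv]$ sends the basis elements $w$, $[wx]$, $[wy]$ and $[wxyx^i]$, for $0\le i\le p-4$, to the same expressions in $w'$. This contradicts Lemma 4.1(1).

So there are infinitely many diamonds of finite type. Their spacing and Lemma 4.2 show that $b\mapsto[bv^p]$ is inner. Put $v_1=v$ and $v_{a+1}=[v_axyx^{p-3}]$, so that $v_a$ spans $L_{a(p-1)}$ for $a\le p+1$. By (1), $[v_axv]=[v_{a+1}x]$ for $a\le p$, and $[v_pv]=v_{p+1}$. Hence $[xv^p]=[xv_p]\ne0$, so the inner derivation must be $b\mapsto[bv_p]$. Taking $b=v$ gives $v_{p+1}=0$, a contradiction.

Assume (c), and put $u=[yx^{p-1}]$. By Lemma 4.2, there is $w\in L_{p^2}$ with $[bu^p]=[bw]$ for all $b$. Since $[xu]=0$, we have $[wx]=0$. Since $L_{p^2}=[L_{p^2-1}y]$, we also have $[wy]=0$. So $w=0$.

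On the other hand, $0\neq[yu]\in L_{p+1}$. For $0\ne b\in L_{ap+1}$ with $1\le a<p$ we have
$$[bu]=\sum_{i=0}^{p-1}[bx^iyx^{p-1-i}]=[bx^{p-2}yx]\ne0.$$
Thus $[yu^p]\neq0$, a contradiction. ∎

**A model for case (a).** Let $\beta\in\mathbb F_p$ and $\alpha_j=1+(j-1)\beta$. Give $\mathbb F_p[z,t^{\pm1}]/(z^p)$ the Lie bracket and grading
$$[f(z)t^i,g(z)t^j]=(\alpha_ifg'-\alpha_jf'g)\,t^{i+j},\qquad \deg z^kt^j=j(p-1)+1-k.$$
Let $\mathcal L(\beta)$ be the derived algebra modulo its centre. Its basis consists of all monomials except the $t^j$ with $\alpha_j=0$ and the $z^{p-1}t^j$ with $\alpha_j=-\alpha_0$.

This is a $\mathbb Z$-graded loop algebra of $W(1;1)$ if $\beta=0$, and of $H(2;(1,1))^{(2)}$ otherwise (compare [Ca, Av]). So it is graded-simple, and remains so after extension of scalars. Let $\mathfrak h_j$ be the span of the basis monomials $z^kt^j$ with fixed $j$. Put $\partial=\partial/\partial z$.

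The derivations $x=-\partial$ and $y=\operatorname{ad}(z^{p-1}t)$ generate an algebra that agrees with $\operatorname{ad}\mathcal L(\beta)$ in degrees $\ge2$. The element $y$ kills $z^kt^j$ for $k\ge2$. For $w=zt^a$ we have
$$[wyx]=(\alpha_a+1)z^{p-2}t^{a+1},\qquad[wxy]=-\alpha_az^{p-2}t^{a+1}.$$
So this algebra is thin, with a diamond of type $-\alpha_a$ in degree $a(p-1)+1$. By Proposition 4.3, it is isomorphic to $L$ for some $\beta$.

Fix this $\beta$ and write $\mathcal L=\mathcal L(\beta)$. Theorem 2.1, with $T=t^p$, gives an action of $G$ on a Lie ring $M$ with $\operatorname{gr}M=\mathcal L$. Fix $\sigma\in G$ such that $\sigma-1$ has leading term $\partial$.

## 5. The cases $\beta\ne1$

The monomial $z$ has degree $0$ and acts on $z^kt^j$ with eigenvalue $\alpha_0(k-1)-\beta j$. Apply Lemma 2.2, and lift each basis monomial to the corresponding summand of $M$. Every element of $M$ is then a unique convergent sum of these lifts, with coefficients in $\{0,\dots,p-1\}$.

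Call $j$ the *height* of $z^kt^j$, and put
$$\nu(z^kt^j)=\deg(z^kt^j)+j=jp+1-k.$$
Ordering the monomials by $\nu$ refines both the ordering by degree and the ordering by height. So $\nu$ and height define two more filtrations of $M$ by $G$-invariant subgroups. We shall use the following consequence.

> $(*)$ A term of an additive map that raises degree by $w\ge1$ raises height by some $d\ge0$, and raises $\nu$ by $w+d$.

**Lemma 5.1.** *The $\nu$-filtration is compatible with the bracket. If $\beta\ne0$, then $\operatorname{gr}_\nu M=\mathcal L$. If $\beta=0$, then $\operatorname{gr}_\nu M$ is $\mathcal L$ or is isomorphic to $W$. If $\beta=1$, the height filtration is also compatible with the bracket.*

*Proof.* Suppose $z^nt^{i+j+d}$ occurs in the bracket of the lifts of $z^kt^i$ and $z^lt^j$, and its degree exceeds the sum of theirs by $w\ge1$. Put $s=k+l-1-n\le2p-3$. Comparing degrees and eigenvalues gives
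$$w=d(p-1)+s,\qquad \alpha_0s+\beta d\equiv0\pmod p.$$
Hence $d\ge-1$, and the excess $w+d$ in $\nu$ is nonnegative. If this excess is zero, then $d=-1$ and $s=p$, so $\beta=0$. If $\beta=1$, then $\alpha_0=0$, so $p\mid d$ and $d\ge0$.

It remains to treat $\beta=0$. The bracket of $\operatorname{gr}_\nu M$ is then that of $\mathcal L$ plus a map $c$. Here $c(z^kt^i,z^lt^j)$ is a multiple of $z^{k+l-1-p}t^{i+j-1}$ if $k+l>p$, and is zero otherwise. The part of the Jacobi identity that lowers height by one says that $c$ is a cocycle of $\mathcal L$.

For $\kappa\in\mathbb F_p$, the ring $\mathbb F_p[z,t^{\pm1}]/(z^p-\kappa t^{-1})$ with bracket $f\,\partial g-g\,\partial f$ gives such a cocycle $c_\kappa$. For $\kappa\ne0$ this algebra is $W$, with $e_n=-z^{1-n}$. So it suffices to show that $c=c_\kappa$ for some $\kappa$. After subtracting a suitable $c_\kappa$, we may assume $c(z^2,z^{p-1})=0$, and we must show that $c=0$.

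A cocycle with $c(a,\cdot)=0$ is invariant under $a$. So $c$ is invariant under all $t^r$ and $zt^r$. Invariance under $zt^r$ gives $c(z^2,z^{p-1}t^r)=0$. The cocycle identity for $z^2,z^2t^r,z^{p-2}t^i$ then gives $c(z^2t^r,z^{p-1}t^i)=0$. So $c$ is also invariant under all $z^2t^r$.

Put $C_k(i,j)=c(z^kt^i,z^{p+1-k}t^j)$. The last invariance gives
$$(k-2)\,C_{k+1}(i+r,j)=(k+2)\,C_k(i,j+r)\qquad(3\le k\le p-3).$$
Hence $C_3,\dots,C_{p-2}$ depend only on $i+j$ and are nonzero multiples of one another. But $C_{(p+1)/2}$ is antisymmetric, so they all vanish. Thus $c$ vanishes for $k+l=p+1$. Invariance under $\partial=\operatorname{ad}1$ now gives $c=0$, by induction on $k+l$. ∎

The next argument uses the failure of a truncated exponential to be an automorphism. This is the phenomenon behind the grading switching of [AM1].

**Proposition 5.2.** *If $\beta\ne1$, then $\operatorname{gr}_\nu M\neq\mathcal L$.*

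*Proof.* Suppose $\operatorname{gr}_\nu M=\mathcal L$. In this proof, weights refer to $\nu$. Since $\alpha_0\ne0$, the constant $X=\alpha_0^{-1}$ is an element of $\mathcal L$ with $\operatorname{ad}X=\partial$.

*Claim: a derivation $\rho$ of $\mathcal L$ of $\nu$-degree $r$, where $2\le r<p$, is a multiple of $\operatorname{ad}(z^{p-r+1}t)$.*

Write $\rho=\rho_0+\rho_1$, where the derivation $\rho_d$ raises height by $d$. The map $\rho_0$ lowers the exponent of $z$ by $r$. So it kills $z$ and commutes with $\operatorname{ad}z$. But it changes the eigenvalues of $\operatorname{ad}z$ by $-\alpha_0r\ne0$. Hence $\rho_0=0$.

After subtracting a multiple of $\operatorname{ad}(z^{p-r+1}t)$, we may assume that $\rho_1X=0$. Then $\rho_1$ commutes with $\partial$. It raises the exponent of $z$, so it kills every $z^{p-1}t^j\in\mathcal L$, and hence every $\mathfrak h_j$ with $\alpha_j\neq-\alpha_0$. These subspaces generate $\mathcal L$, which proves the claim.

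Let $g\in\gamma_{r-1}$ lift $\operatorname{ad}(z^{p-r+1}t)\in L_{r-1}$. By $(*)$, the map $g-1$ has weight $\ge r$. Its degree $r$ part is a derivation that differs from $\operatorname{ad}(z^{p-r+1}t)$ by a height-preserving map, and we have just seen that this difference is zero. So every derivation of degree $r$, for $2\le r<p$, is the degree $r$ part of some $g-1$.

Lift $X$ to $\tilde X\in M$, and put $E=\sum_{i<p}(\operatorname{ad}\tilde X)^i/i!$. By Leibniz's formula, $[Ea,Eb]-E[a,b]$ has weight $\ge p$, with degree $p$ part
$$S(a,b)=\sum_{i=1}^{p-1}\frac{[\partial^ia,\partial^{p-i}b]}{i!\,(p-i)!}.$$

By $(*)$, the map $\sigma-E$ has weight $\ge2$. If it has weight $r<p$, its leading term is a derivation, and multiplying $\sigma$ by a suitable $g$ removes that term. So we may assume that $\sigma-E$ has weight $\ge p$. Its degree $p$ part $\rho$ satisfies
$$\rho[a,b]-[\rho a,b]-[a,\rho b]=S(a,b).$$
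A map of $\nu$-degree $p$ raises height by exactly one, whereas $S$ preserves total height. Hence $S=0$. But $S(z^2,z^{p-1})=-3\alpha_0\ne0$. ∎

**Proof of Theorem A when $\beta\ne1$.** By Lemma 5.1 and Proposition 5.2, we have $\beta=0$ and $\operatorname{gr}_\nu M\cong W$. By $(*)$ and Proposition 3.1, $G$ embeds in $\mathcal N$ as a closed subgroup. Lifts of $x$ and $y$ have depths $1$ and $2$. Since $e_1,e_2$ generate $W^+$, the image is all of $\mathcal N$. ∎

## 6. The case $\beta=1$ does not occur

Now $\alpha_j=j$. We show that $M$ becomes $\mathfrak{psl}_p$ over a local field after extension of scalars, and then obtain a contradiction from the determinant.

Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the graded Lie ring of $M$ for the height filtration. Each $\mathfrak g_j$ is filtered by degree, with associated graded space $\mathfrak h_j$.

We have $p\mathfrak g=0$. Indeed, if $pM\ne0$, the leading term of $p$ for the degree filtration is a bijective endomorphism of $\mathcal L$. Its degree is a period of $n\mapsto\dim\mathcal L_n$, hence is at least $p(p-1)$. So $p$ raises height.

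The following properties pass from $\mathcal L$ to $\mathfrak g$.

- $\dim\mathfrak g_j=p$ if $p\nmid j$, and $\dim\mathfrak g_j=p-2$ otherwise.
- $\sigma$ acts on each $\mathfrak g_j$ as a single unipotent Jordan block.
- $[\mathfrak g_{\pm1},\mathfrak g_j]=\mathfrak g_{j\pm1}$, and $\mathfrak g_0$ acts faithfully on $\mathfrak g_1$.
- $\mathfrak g$ is graded-simple, also after extension of scalars.

### 6.1. The algebra $\mathfrak g$

**Lemma 6.1.** *For a large enough finite field $F$, we have $\mathfrak g\otimes F\cong\mathfrak{psl}_p(F)\otimes F[T^{\pm1}]$, where $E_{rs}T^m$ has height $s-r+pm$.*

*Proof.* Choose $a\in\mathfrak g_0$ with leading term $z^2/2$, and put $h=\sigma a-a$. Then $h$ has leading term $z$, so it spans the last term of the filtration of $\mathfrak g_0$. Therefore $\sigma h=h$ and $[a,h]=\lambda h$ for some scalar $\lambda$.

Fix $j$ prime to $p$. Let $A$ and $C$ be the operators by which $a$ and $h$ act on $\mathfrak g_j$. Since $C$ commutes with $\sigma$, we have $C=\sum_{i=0}^{p-1}c_i\sigma^i$. Also $C+j$ is nilpotent, so $C$ is invertible. From $\sigma A\sigma^{-1}=A+C$ we get
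$$\lambda C=[A,C]=-C\sum_i ic_i\sigma^i.$$
The operators $1,\sigma,\dots,\sigma^{p-1}$ are linearly independent. So $c_i=0$ for $i\ne0$, and $C=-j$. It follows that $A$ is conjugate to $A-j$. Hence $A$ has $p$ distinct eigenvalues, and $\sigma$ permutes its eigenlines cyclically.

Extend scalars to a large finite field $F$. Since $\mathfrak g_{\pm1}$ generate $\mathfrak g$, the element $h$ acts as $-j$ on every $\mathfrak g_j$, and $\operatorname{ad}a$ is diagonalizable on $\mathfrak g$. On $\mathfrak g_0$ the map $\operatorname{ad}a$ commutes with the Jordan block $\sigma$, so it is scalar. That scalar is zero, since $[a,a]=0$. Therefore $\mathfrak g_0$ acts diagonally on $\mathfrak g_j$ for $p\nmid j$.

Choose an eigenbasis $(e_i)_{i\in\mathbb Z/p}$ of $\mathfrak g_1$ with $\sigma e_i=e_{i+1}$. This identifies $\mathfrak g_0$ with a translation-invariant space of functions $\mathbb Z/p\to F$ of dimension $p-2$. There is only one such space. It consists of the polynomial functions of degree $\le p-3$, equivalently those $f$ with
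$$\sum f(i)=\sum if(i)=0.\tag{2}$$

Let $\epsilon_i$ be the weight of $e_i$, which is evaluation at $i$. The weight $\epsilon_i+\epsilon_l$ determines the pair $\{i,l\}$, and $\sigma$ is transitive on the weight lines of $\mathfrak g_2$. So the pairs with $[e_i,e_l]\ne0$ are the translates of a single pair. After an affine change of index, they are the pairs $\{i,i+1\}$.

Since $[\mathfrak g_1,\mathfrak g_{-1}]=\mathfrak g_0$ has weight zero, transitivity shows that $\mathfrak g_{-1}$ has a basis $(f_i)$ of weights $-\epsilon_i$. Moreover $[e_i,f_l]=\delta_{il}h_i$ with $h_i\ne0$. For $l\ne i,i\pm1$, applying $\operatorname{ad}f_i$ to $[e_i,e_l]=0$ gives $h_i(l)=0$. By (2), we can rescale $f_i$ so that $h_i$ takes the values $-1,2,-1$ at $i-1,i,i+1$.

The two algebras in the statement therefore have isomorphic local parts in heights $-1,0,1$. Both are graded-simple and generated by their local parts. So both are the minimal graded Lie algebra with this local part, which is unique [Ka]. ∎

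### 6.2. The ring $M$

From now on, weights refer to height. Enlarge $F$ so that $[F:\mathbb F_p]\ge p-1$. Put $M'=M\otimes_{\mathbb Z_p}\mathcal O$, with $\mathcal O$ as in Lemma 2.2.

**Lemma 6.2.** *We have $M'\cong\mathfrak{psl}_p(K)$, where $K=F((T))$, with the filtration in which $E_{rs}T^m$ has height $s-r+pm$.*

*Proof.* Apply Lemma 2.2 to a lift of a traceless diagonal matrix whose first $p-1$ entries are linearly independent over $\mathbb F_p$. We obtain $M'=M^0\oplus\bigoplus_{r\ne s}M_{rs}$ with $\operatorname{gr}M_{rs}=F[T^{\pm1}]E_{rs}$. Since $p\ge7$, this is a grading by the root system $A_{p-1}$.

We now use the usual coordinatization argument (compare [BM]). For distinct $r,s,u$, write the bracket $M_{rs}\times M_{su}\to M_{ru}$ as a product. Looking at leading terms shows that multiplication by a nonzero element is bijective. The Jacobi identity gives associativity whenever the four indices involved are distinct.

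Choose $1_{rp}\in M_{rp}$ lifting $E_{rp}$. For distinct $r,s<p$, define $1_{rs}$ and $1_{ps}$ by $1_{rs}1_{sp}=1_{rp}$ and $1_{rp}1_{ps}=1_{rs}$. Associativity and cancellation show that $1_{ps}$ is well defined, and that $1_{rs}1_{su}=1_{ru}$ for all distinct $r,s,u$.

By associativity again, multiplication by these elements gives compatible identifications $x_{rs}:K\to M_{rs}$ with a single $\mathcal O$-module $K$. Define a product on $K$ by $x_{rs}(a)x_{su}(b)=x_{ru}(ab)$. It is independent of $r,s,u$, since changing one index is an instance of associativity.

Thus $K$ is a complete filtered associative unital $\mathcal O$-algebra with $\operatorname{gr}K=F[T^{\pm1}]$. It is topologically generated over $\mathcal O$ by a lift of $T$ and its inverse. So it is commutative, and is a local field.

The $M_{rs}$ generate $M'$, because $M^0=\sum_r[M_{r,r+1},1_{r+1,r}]$ by completeness. By the Jacobi identity, $[x_{rs}(a),x_{sr}(b)]$ acts on them as $ab(E_{rr}-E_{ss})$ does. Since $M'$ has zero centre, it is $\mathfrak{sl}_p(K)$ modulo its centre. The filtration of $M^0$ is determined by its action on the $M_{rs}$.

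If $K$ had characteristic zero, some element of $\mathfrak{sl}_p(K)$ would act as $E_{11}$. Its leading term would induce an outer derivation of $\mathfrak{psl}_p(F)$, which is impossible. So $K=F((T))$. ∎

### 6.3. The group

The action of $G$ on $\mathfrak g\otimes F$ permutes the lines $Fe_i$. It preserves the $p$-cycle formed by the noncommuting pairs, so it acts on this cycle by rotations. An element that fixes each line is diagonal and unipotent on $\mathfrak g_{\pm1}$, so it acts trivially on $\mathfrak g$.

Hence the kernel $H$ of the action of $G$ on $\mathfrak g$ has index $p$. An element whose image in $L_1$ involves $\partial$ acts nontrivially on $\mathfrak g_1$. So the subalgebra $\operatorname{gr}H$ of $L$ is $\bigoplus_{j\ge1}\mathfrak h_j$. Put $H_n=\gamma_n(H)$.

**Lemma 6.3.** *The group $H_n$ consists of those $g\in G$ for which $g-1$ has weight $\ge n$. Taking degree $n$ parts gives $H_n/H_{n+1}\cong\operatorname{ad}\mathfrak g_n$. A closed normal subgroup of $G$ that is not contained in $H_{n+1}$ contains $H_{n+2}$.*

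*Proof.* Derivations of $\mathfrak g$ of height $1$ are inner, because $h$ acts as $-j$ on $\mathfrak g_j$. So $H$ maps to a $\sigma$-invariant subspace of $\mathfrak g_1$. This subspace contains an element with leading term $z^{p-1}t$, so it is all of $\mathfrak g_1$. Taking commutators, $H_n/H_{n+1}$ maps onto $\mathfrak g_n$.

On the other hand, $\operatorname{gr}H_{n+1}\supseteq\bigoplus_{j>n}\mathfrak h_j$, so $|H:H_{n+1}|\le\prod_{j=1}^n|\mathfrak g_j|$. Hence the surjections are bijections and this inclusion is an equality. The first two assertions follow.

The equality also gives $H_{n+1}\ge\gamma_{n(p-1)+2}\ge H_{n+2}$. The last assertion now follows because $G$ is thin. ∎

The field $K$ is the centroid of $M'$. So $G$ acts semilinearly on $M'$, and we get a homomorphism $\theta:G\to\operatorname{Aut}_FK$. Let $\delta(n)\in[1,\infty]$ be the least depth of an element of $\theta(H_n)$.

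**Lemma 6.4.** *We have $\sup_n\delta(n)/n=\infty$.*

*Proof.* Consider the Lie polynomial
$$P=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,[b_{\pi1},[b_{\pi2},[b_{\pi3},[b_{\pi4},b_5]]]].$$
It vanishes on $K\,d/dT$. Indeed, it involves four differentiations, while a nonzero alternating differential expression in four functions needs at least six.

Let $w$ be the corresponding product of $24$ group commutators and inverses of commutators. If $\varphi\in\operatorname{Aut}_FK$ has depth $\ge f$, then $\varphi-1$ is a derivation modulo operators that raise the valuation by $2f$. Hence $w$, evaluated at automorphisms of depth $\ge f$, has depth $\ge6f$.

In $\mathfrak{psl}_p(F)$, the values $b_i=E_{i,i+1}$ give $P=E_{16}\ne0$. Multiplying by powers of $T$ and using multilinearity, we find homogeneous $b_i\in\mathfrak g$ with heights in $[n,n+p)$ and $P\ne0$. Lift them to $H_n$. The value of $w$ then lies in $H_m\setminus H_{m+1}$ for some $m\le5(n+p-1)$. Its closed normal closure in $G$ contains $H_{m+2}$. Therefore
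$$\delta(5n+5p)\ge6\,\delta(n).$$
Iterating this inequality proves the lemma. ∎

### 6.4. The determinant

Choose $n$ with $\delta(n)\ge2n+2p$, and put $R=p(2n+2p)$. Filter the matrix ring $M_p(K)$ by height. Let $U_j$ be the group of matrices congruent to $1$ modulo height $j$.

Let $g\in H_j$, where $n\le j<R$. Then $\theta(g)$, acting on matrix entries, is the identity modulo weight $R$. So $g\,\theta(g)^{-1}$ is a $K$-linear automorphism congruent to $g$ modulo weight $R$. Since $\operatorname{Der}\mathfrak{psl}_p=\mathfrak{pgl}_p$, successive approximation shows that it equals $\operatorname{Ad}u$ for some $u\in U_j$.

Let $\Gamma$ be the group of those $u\in U_n$ such that $\operatorname{Ad}u$ is congruent modulo weight $R$ to an element of $H_n$. It contains the scalar matrices in $U_n$. By Lemma 6.3 and the preceding paragraph, the following holds for $n\le j<R$:

> The height $j$ parts of the elements of $\Gamma\cap U_j$, taken modulo scalars, form exactly $\mathfrak g_j$.

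Put $\Delta=\Gamma\cap\mathrm{SL}_p(K)$. Let $\Lambda_j$ be the $\mathbb F_p$-space of height $j$ parts of elements of $\Delta\cap U_j$.

Suppose $2n+p\le j<R$, and choose $i\in[n,n+p)$ with $i\equiv1\pmod p$. Then $[\mathfrak g_i,\mathfrak g_{j-i}]=\mathfrak g_j$. Since $\Delta$ contains $[\Gamma,\Gamma]$, the space $\Lambda_j$ maps onto $\mathfrak g_j$ modulo scalars.

Now take $j=pm\in[2n+p,2n+2p)$. Computed in $\mathfrak{sl}_p$, the same brackets span over $F$ all traceless diagonal matrices times $T^m$. So $\dim\Lambda_j\ge p-1>\dim\mathfrak g_j$, and $\Lambda_j$ contains a nonzero scalar $\lambda T^m$. Thus there is $u\in\Delta$ of the form
$$u=cu',\qquad c=1+\lambda T^m+\cdots\in K,\qquad u'\in\Gamma\cap U_{pm+1}.$$

Suppose $u'\in U_l$ with $pm<l<R$. Its height $l$ part agrees, up to a scalar, with that of some $d\in\Delta\cap U_l$. Replace $u$ by $ud^{-1}$ and absorb the scalar into $c$. This puts $u'$ in $U_{l+1}$ and does not change $c$ modulo $T^{m+1}$. After finitely many steps, $u'\in U_R$.

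Then $\det u'\equiv1\pmod{T^{R/p}}$, and $R/p>pm$. Hence
$$1=\det u=c^p\det u'\equiv1+\lambda^pT^{pm}\pmod{T^{pm+1}},$$
a contradiction. So $\beta\ne1$, and Theorem A is proved. ∎
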